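\documentclass[11pt,a4paper]{article}

\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ma}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Dense union-free and cancellative hypergraphs:\\ a disproof of the F\"uredi--Ruszink\'o conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $U_t(n,r)$ for the largest size of an $r$-uniform hypergraph on $n$ vertices in which different sets of at most $t$ edges have different unions. F\"uredi and Ruszink\'o proved that $U_r(n,r)>n^{2-o(1)}$ for $r\ge4$ and conjectured that $U_r(n,r)=o(n^2)$. We disprove this conjecture for every $r\ge 4$, by showing that
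$$U_r(n,r)=\Theta(n^2).$$
This completes the determination of the order of magnitude of $U_t(n,r)$ for all $t\ge4$ and $r\ge3$. We also determine the order of magnitude of the largest $t$-cancellative $r$-uniform hypergraph for almost all pairs $(t,r)$.

Both results come from a construction that superimposes many Behrend-type hypergraphs and keeps them apart by means of polynomial secret sharing.
\end{abstract}

\section{Introduction}

An {\it $r$-graph} is a family of $r$-element sets, called {\it edges}. It is {\it linear} if any two edges share at most one vertex. An $r$-graph $\ma{H}$ is {\it $t$-union-free} if
$$\cup_{A\in\ma{A}}A\neq\cup_{B\in\ma{B}}B$$
whenever $\ma{A}\ne\ma{B}$ are subsets of $\ma{H}$ of size at most $t$. It is {\it $t$-cancellative} if there are no distinct edges $A_1,\ldots,A_t,B,C$ with
$$B\triangle C\subseteq\cup_{i=1}^tA_i.$$
We denote by $U_t(n,r)$ and $C_t(n,r)$, respectively, the largest number of edges in such an $r$-graph on $n$ vertices. Throughout, $r$ and $t$ are fixed and $n\to\infty$.

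Union-free families originate in the work of Kautz and Singleton \cite{KS} on superimposed codes, and $t$-cancellative families for general $t$ in the work of F\"uredi \cite{Furedi}. For $r,t\ge3$ we have the upper bounds
\begin{equation}\label{eq-upper}
U_t(n,r)=O\big(n^{\lceil\frac{r}{t-1}\rceil}\big)\quad\text{and}\quad C_t(n,r)=O\big(n^{\lceil\frac{r}{\lfloor t/2\rfloor+1}\rceil}\big).
\end{equation}
The first is a consequence of the theorem of Frankl and F\"uredi \cite{FF} on cover-free families, and the second is due to Shangguan and Tamo \cite{ST}. Using sparse hypergraphs, Shangguan and Tamo also showed that the first bound has the right order when $(t-1)\mid r$, and the second when $t$ is even and $(t/2+1)\mid r$. In the latter case the leading constant was found by Liu, Shangguan and Zhang \cite{LSZ-canc}. The same authors \cite[Theorem 1.1]{LSZ-uf} proved that for $r\ge t\ge3$ the ratio $U_t(n,r)/n^{\lceil r/(t-1)\rceil}$ tends to a positive limit, provided that
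\begin{equation}\label{eq-exceptions}
(t,r)\notin\{(3,2s-1),\,(s+1,s+1),\,(s+1,s+2):s\ge2\}\cup\{(4,7)\}.
\end{equation}

These lower bounds are probabilistic. In the diagonal case $t=r$, and in most of the cancellative cases, the probabilistic bounds miss \eqref{eq-upper} by a power of $n$. Behrend's method \cite{Behrend} can sometimes reduce the loss to a factor $n^{o(1)}$, and the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS} suggests that an unbounded loss is then unavoidable. We show that for the present problems it can be avoided.

\subsection{$t$-union-free $r$-graphs}

F\"uredi and Ruszink\'o \cite{FR} proved that $U_r(n,r)\ge n^2e^{-O(\sqrt{\log n})}$ for $r\ge4$. They conjectured that for all $r\ge 3$
\begin{equation}\label{eq-conj}
U_r(n,r)=o(n^2).
\end{equation}
The conjecture is restated in \cite{ST} and \cite{LSZ-uf}. Our main result disproves it in every uniformity other than three.

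\begin{theorem}\label{thm-uf}
For every fixed $r\ge4$ there is a linear $r$-union-free $r$-graph on $n$ vertices with $\Omega(n^2)$ edges. Consequently, $U_r(n,r)=\Theta(n^2)$.
\end{theorem}

In \cite{FR}, \eqref{eq-conj} is derived from a stronger conjecture. Let $\mathbb{P}_r$ consist of two edges $\{x,a_1,\ldots,a_{r-1}\}$ and $\{x,b_1,\ldots,b_{r-1}\}$, and of $r-1$ pairwise disjoint edges that avoid $x$, the $i$-th of which contains $a_i$ and $b_i$. Conjecture 1.11 of \cite{FR} asserts that a linear $r$-graph without $\mathbb{P}_r$ has $o(n^2)$ edges. Since $\mathbb{P}_r$ is not $r$-union-free, Theorem \ref{thm-uf} disproves this too, for every $r\ge4$.

The diagonal was the only infinite family with $t\ge4$ for which the order of $U_t(n,r)$ was unknown, and we obtain the following.

\begin{corollary}\label{cor-uf}
For all fixed $t\ge4$ and $r\ge3$, we have $U_t(n,r)=\Theta(n^{\lceil\frac{r}{t-1}\rceil})$.
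\end{corollary}

Our method does not decide \eqref{eq-conj} for $r=3$, where Kong, Shangguan and Wang \cite{KSW} recently proved that $U_3(n,3)>n^{2-o(1)}$.

\subsection{$t$-cancellative $r$-graphs}

\begin{theorem}\label{thm-canc}
Fix $r,t\ge3$, let $s=\lfloor t/2\rfloor+1$, and write $r=(k-1)s+j$ with $1\le j\le s$. Then
$$C_t(n,r)=\Theta(n^k)$$
if $k=2$ and $j\ge2$, and also if $k\ge3$ and $j\ge2k^3$.
\end{theorem}

For $k=1$ the order is trivially $\Theta(n)$. For given $t$ and $k\ge 2$, the theorem leaves out fewer than $2k^3$ values of $r$. Hence the second bound in \eqref{eq-upper} has the right order for all but $o(X^2)$ of the pairs with $t,r\le X$, as $X\to\infty$. The smallest new case is $C_3(n,4)=\Theta(n^2)$, where the lower bound of \cite{ST} has exponent $7/4$.

For $k=2$ the assumption $j\ge2$ is necessary when $t$ is odd. Removing it for an even $t$ would disprove the $(7,4)$ case of the conjecture of Brown, Erd\H{o}s and S\'os \cite{BES} (see Remark \ref{rem-sharp}).

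In Section \ref{sec-bridges} we state the properties of our construction and deduce the results above from two reduction lemmas. The lemmas are proved in Section \ref{sec-lemmas}, and the construction is carried out in Section \ref{sec-construction}.

{\it Notations.} We write $[r]=\{1,\ldots,r\}$, and $S_r$ for the group of permutations of $[r]$. The standard bilinear form, over $\mathbb{R}$ or over $\Z_q=\Z/q\Z$, is $\ip{\cdot}{\cdot}$, and $\|\cdot\|$ is the Euclidean norm. For $x\in\Z_q$, let $|x|_q$ be the least absolute value of an integer representing $x$.

\section{Constructions based on hypergraphs with few bridges}\label{sec-bridges}

Let $A,B$ be distinct edges of an $r$-graph $\ma{H}$. A {\it bridge} between them is a pair $\{u,v\}$, with $u\in A\setminus B$ and $v\in B\setminus A$, that is contained in some edge of $\ma{H}$. Let $\nu(A,B)$ be the largest number of pairwise disjoint bridges between $A$ and $B$.

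Our $r$-graphs are {\it $r$-partite}: the vertices are divided into parts $V_1,\ldots,V_r$, and each edge has one vertex in each part. A {\it pattern} is a multigraph $F$ whose edges are coloured by elements of $[r]$. A {\it copy} of $F$ in an $r$-partite $r$-graph is a sequence $(E_v)_{v\in V(F)}$ of distinct edges such that $E_u$ and $E_v$ have the same vertex in $V_i$ whenever $F$ has an edge $uv$ of colour $i$. Let $\mathscr{F}_4$ be the set of patterns obtained by properly edge-colouring $K_{4,4}$ or $K_{2,2,2}$ with the colours $1,2,3,4$.

\begin{theorem}\label{thm-main}
For fixed $r>k\ge2$ there is an $r$-partite $r$-graph $\ma{H}$ on $n$ vertices with $\Omega(n^k)$ edges, any two of which share at most $k-1$ vertices, such that the following hold.
\begin{itemize}
\item[$(a)$] If $k=2$, then $\nu(A,B)\le2$ for any two intersecting edges, and $\nu(A,B)\le4$ for any two disjoint edges.
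\item[$(b)$] If $k\ge3$, then $\nu(A,B)<3k^2$ for any two edges.
\item[$(c)$] If $k=2$ and $r=4$, then $\ma{H}$ has no copy of a member of $\mathscr{F}_4$.
\end{itemize}
\end{theorem}

The first bound in $(a)$ is the essential one. A bridge between intersecting edges of a linear $r$-graph is a triangle, so by \cite{RS,EFR} the number $2$ cannot be replaced by $0$. Replacing it by $1$ would disprove the $(7,4)$-conjecture (Remark \ref{rem-sharp}). Dense linear $r$-graphs without the $r\times r$ grid, which is another obstruction to being $r$-union-free, were constructed in \cite{FR,GS,Pohoata}.

We draw no conclusion about the Brown--Erd\H{o}s--S\'os function $f_r(n,v,e)$, the largest size of an $n$-vertex $r$-graph with no $e$ edges on $v$ vertices. In \cite{ST}, the motivation for \eqref{eq-conj} is recorded as $U_r(n,r)=O(f_r(n,r^2-r+1,r+1))$. However, the discussion in \cite{FR} concerns only $\mathbb{P}_r$, which is one of many configurations with these parameters.

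The following two lemmas connect bridges with our problems.

\begin{lemma}\label{lem-uf}
For $r\ge4$, a linear $r$-partite $r$-graph that satisfies $(a)$ and $(c)$ of Theorem \ref{thm-main} with $k=2$ is $r$-union-free.
\end{lemma}

\begin{lemma}\label{lem-canc}
Let $k\ge2$. Suppose that any two distinct edges $B,C$ of $\ma{H}$ satisfy $|B\cap C|\le k-1$ and
$$\nu(B,C)<\frac{2|B\setminus C|}{k-1}-t.$$
Then $\ma{H}$ is $t$-cancellative.
\end{lemma}

\subsection{Proofs of Theorem \ref{thm-uf}, Corollary \ref{cor-uf} and Theorem \ref{thm-canc}}

All the upper bounds are contained in \eqref{eq-upper}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-uf}}]
Apply Theorem \ref{thm-main} with $k=2$, and then Lemma \ref{lem-uf}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor-uf}}]
For $r<t$, take $\lfloor n/r\rfloor$ disjoint edges. By \eqref{eq-exceptions} and Theorem \ref{thm-uf}, only $r=t+1$ and $(t,r)=(4,7)$ remain. In a linear $(t+1)$-graph no edge is covered by $t$ others. So every such hypergraph is $t$-union-free, and $U_t(n,t+1)=\Omega(n^2)$.

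For $(t,r)=(4,7)$ we use the deletion bound \cite[Lemma 1.7]{FR}: given finitely many pairs $(v_i,e_i)$ with $v_i>r$ and $e_i\ge 2$, there is an $r$-graph with $\Omega(n^h)$ edges in which any $e_i$ edges span more than $v_i$ vertices, where $h=\min_i\frac{e_ir-v_i}{e_i-1}$. This gives a $7$-graph with $\Omega(n^3)$ edges in which any $e$ edges span at least $4e+4$ vertices, for $2\le e\le8$. Two edges share at most two vertices, so no edge is covered by three others. Hence distinct sets $\ma{A},\ma{B}$ of at most four edges with the same union must both have size four. Put $m=|\ma{A}\setminus\ma{B}|$. The $4+m$ edges of $\ma{A}\cup\ma{B}$ span at most $\min\{28,\,7(4-m)+2m^2\}$ vertices. This is less than $4(4+m)+4$ for each $1\le m\le4$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-canc}}]
Take $\ma{H}$ from Theorem \ref{thm-main}, and note that $t\le2s-1$. If $k=2$ and $j\ge2$, then $t\le2r-5$. So $2|B\setminus C|-t$ is at least $3$ for intersecting edges and at least $5$ for disjoint edges. If $k\ge3$ and $j\ge2k^3$, then
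$$\frac{2|B\setminus C|}{k-1}-t\ge\frac{2(r-k+1)}{k-1}-2s+1=\frac{2j}{k-1}-1\ge3k^2.$$
In both cases Lemma \ref{lem-canc} applies.
\end{proof}

\section{Proofs of Lemmas \ref{lem-uf} and \ref{lem-canc}}\label{sec-lemmas}

\subsection{Proof of Lemma \ref{lem-uf}}

Suppose that $\ma{A}\ne\ma{B}$ have size at most $r$ and the same union. We may assume that $\ma{A}\not\subseteq\ma{B}$. Any $A\in\ma{A}\setminus\ma{B}$ is covered by $\ma{B}$. By linearity, $|\ma{B}|=r$ and
\begin{equation}\label{eq-cover}
\text{the $r$ members of $\ma{B}$ meet $A$ in $r$ different vertices, one vertex each.}
\end{equation}
It follows that $\ma{B}\not\subseteq\ma{A}$, so the same holds with $\ma{A}$ and $\ma{B}$ interchanged. Put $m=|\ma{A}\setminus\ma{B}|=|\ma{B}\setminus\ma{A}|$.

If $m=1$, then the two edges of $\ma{A}\triangle\ma{B}$ intersect, and the members of $\ma{A}\cap\ma{B}$ provide $r-1\ge3$ disjoint bridges between them. This contradicts $(a)$.

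Now let $m\ge2$, and take distinct $A,A'\in\ma{A}\setminus\ma{B}$. By \eqref{eq-cover}, the members of $\ma{B}$ provide $r-1$ disjoint bridges between $A$ and $A'$ if these edges intersect, and $r$ if they are disjoint. By $(a)$, they are disjoint and $r=4$. Likewise, the members of $\ma{B}\setminus\ma{A}$ are pairwise disjoint.

If $m=4$, colour each pair in $\ma{A}\times\ma{B}$ by the part containing its common vertex. By \eqref{eq-cover} we get a copy of a properly coloured $K_{4,4}$. If $m<4$, consider any $C\in\ma{A}\cap\ma{B}$. It meets all $2m$ members of $\ma{A}\triangle\ma{B}$, and by \eqref{eq-cover} and the disjointness just proved, it meets them in different vertices. Hence $m=2$, and the three pairs $\ma{A}\setminus\ma{B}$, $\ma{B}\setminus\ma{A}$, $\ma{A}\cap\ma{B}$ form a copy of a properly coloured $K_{2,2,2}$. Both outcomes contradict $(c)$. \qed

\subsection{Proof of Lemma \ref{lem-canc}}

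Suppose that $B\triangle C\subseteq\cup_{i=1}^tA_i$, where the $t+2$ edges are distinct. Assign each vertex of $B\triangle C$ to one $A_i$ that contains it. At least $|B\setminus C|/(k-1)$ of the $A_i$ receive a vertex of $B\setminus C$, and the same bound holds for $C\setminus B$. So at least $2|B\setminus C|/(k-1)-t$ of them receive a vertex of each kind. These give as many disjoint bridges between $B$ and $C$, contrary to the assumption. \qed

\begin{remark}\label{rem-sharp}
The case $k=2$, $j=1$ omitted from Theorem \ref{thm-canc} is the case $t\in\{2r-4,2r-3\}$. Suppose that for such $t$ a $t$-cancellative $r$-graph has $\Omega(n^2)$ edges. After $O(n)$ edges are deleted, every non-isolated vertex has degree at least three. Then $B\triangle C$ can be covered by at most $|B\triangle C|-\nu(B,C)$ other edges, so this number exceeds $t$. Thus the $r$-graph is linear, and intersecting edges satisfy $\nu(B,C)\le2r-3-t$.

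For $t=2r-3$ there are no triangles, contradicting \cite{RS,EFR}. For $t=2r-4$ intersecting edges satisfy $\nu\le1$. Pass to an $r$-partite subhypergraph with $\Omega(n^2)$ edges, and restrict the edges to three parts. In the resulting linear $3$-graph, four edges on at most seven vertices would form a $4$-cycle between two of the parts, with two opposite edges sharing their third vertex. These two would have $\nu\ge2$. Hence $f_3(n,7,4)=\Omega(n^2)$, whereas the $(7,4)$-conjecture states that $f_3(n,7,4)=o(n^2)$.
\end{remark}

\section{Proof of Theorem \ref{thm-main}}\label{sec-construction}

A Behrend-type construction divides a linear code into $Q=n^{o(1)}$ classes and keeps one of them. We take $\Theta(Q)$ cosets of the code and keep one class from each, which restores positive density. The edges will be polynomials of degree at most $k$, and the coset of an edge is given by its coefficient of $z^k$, which we call its label. Two edges with many bridges are first shown to have the same label (Lemma \ref{lem-label}), and then to be equal (Lemma \ref{lem-equal}).

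Several ingredients are borrowed. The label is hidden from any $k$ vertices as in Shamir's secret sharing scheme \cite{Shamir}, and inner products of labels are recovered by the multiplication rule of Ben-Or, Goldwasser and Wigderson \cite{BGW}. Separating the words of a code by boundedly many ranges of an inner product goes back to Fischer et al.\ \cite{FLNRRS}. The second step adapts the idea of Alon, Moitra and Sudakov \cite{AMS} of using concentration in place of an exact level set. It keeps track of carries, as is done for instance in \cite{LS}.

\subsection{The evaluation points}

Put $m_2=5$, and $m_k=3k^2$ for $k\ge3$, so that $m_k\ge2k+1$. A {\it pairing} is a set of pairs $(i,j)\in[r]^2$ with $i\ne j$, whose first entries are distinct and whose second entries are distinct.

\begin{lemma}\label{lem-points}
There are distinct integers $\alpha_1,\ldots,\alpha_r$ such that
\begin{itemize}
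\item[$(i)$] no four of them, in any order, have cross-ratio $1/2$;
\item[$(ii)$] if $M$ is a pairing of size $m_k$, then no nonzero real polynomial $\theta(z,z')$ of degree less than $k$ in each variable vanishes at $(\alpha_i,\alpha_j)$ for all $(i,j)\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
We impose finitely many conditions, each saying that a nonzero polynomial in $\alpha_1,\ldots,\alpha_r$ does not vanish. Such conditions can be met simultaneously by integers. Distinctness and $(i)$ are of this form.

Let $k\ge3$. A pair of $M$ shares an index with at most two others, so $M$ contains $k^2$ pairs on $2k^2$ different indices. The determinant of the values of the monomials $z^az'^{\,a'}$, $0\le a,a'<k$, at the corresponding $k^2$ points is a nonzero polynomial. We require that it does not vanish.

For $k=2$ we require that two quadruples have the same cross-ratio only if they consist of the same four numbers. Suppose that $\theta=c_0+c_1z+c_2z'+c_3zz'\ne0$ vanishes at the five points given by $M$. If $c_0c_3=c_1c_2$, then $\theta$ is the product of a polynomial in $z$ and a polynomial in $z'$, each of degree at most one, so it vanishes at no more than two of the points. Otherwise, $\theta=0$ defines a M\"obius transformation that sends $\alpha_i$ to $\alpha_j$ for each $(i,j)\in M$. It preserves cross-ratios, so it maps every four-element subset of these five $\alpha_i$ onto itself. Hence it fixes each of them, contradicting $i\ne j$.
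\end{proof}

Fix such integers. Call a pattern $F$ {\it rigid} if for every $\pi\in S_r$, any real polynomials $(P_v)_{v\in V(F)}$ of degree less than $k$ that satisfy
\begin{equation}\label{eq-pattern}
P_u(\alpha_{\pi(i)})=P_v(\alpha_{\pi(i)})\quad\text{for every $i$ and every edge $uv$ of colour $i$}
\end{equation}
are all equal. Let $\mathscr{F}$ consist of the patterns with two vertices joined by $k$ edges of different colours and, if $(k,r)=(2,4)$, also of the members of $\mathscr{F}_4$.

\begin{lemma}\label{lem-rigid}
Every member of $\mathscr{F}$ is rigid.
\end{lemma}

\begin{proof}
This is clear for the patterns with two vertices. Let $(k,r)=(2,4)$, and write $\beta_i=\alpha_{\pi(i)}$. The polynomials of degree at most one form a plane.

Consider $K_{2,2,2}$. If $P_u=P_v$ for some $u\ne v$, then the polynomial of any common neighbour of $u$ and $v$ agrees with $P_u$ at two points, and so equals it. Applying this at most twice shows that all six polynomials are equal. Suppose then that they are all different. They are not collinear, since each has neighbours in four directions. Every colour class is a perfect matching, so for each $i$ both the maximum and the minimum of $P_v(\beta_i)$ are attained at least twice. The convex hull of six points therefore has at least eight sides, which is impossible.

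Now consider $K_{4,4}$. Its colouring is a Latin square of order four. After renaming rows, columns and colours, it is the table of $\Z_4$ or $\Z_2^2$. So it splits into four $2\times2$ Latin squares, with colours $1,2$ in the diagonal blocks and $3,4$ in the other two. Define involutions of the plane by
$$RP=P-2P(\beta_2)\frac{z-\beta_1}{\beta_2-\beta_1},\qquad R'P=P-2P(\beta_4)\frac{z-\beta_3}{\beta_4-\beta_3}.$$
Thus $R$ keeps the value at $\beta_1$ and negates the value at $\beta_2$. A diagonal block with rows $u,u'$ and columns $v,v'$ gives
$$P_v+P_{v'}=P_u+P_{u'}\quad\text{and}\quad P_v-P_{v'}=\pm R(P_u-P_{u'}).$$
The other blocks give the same with $R'$. Going around the four blocks, we see that $P=P_u-P_{u'}$ satisfies $(R'R)^2P=\pm P$. If $P\ne0$, then $R'R$ has an eigenvalue that is a fourth root of unity. As $\det(R'R)=1$, its trace is then $0$ or $\pm2$. But the trace equals $4\rho-2$, where
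$$\rho=\frac{(\beta_4-\beta_1)(\beta_2-\beta_3)}{(\beta_2-\beta_1)(\beta_4-\beta_3)}$$
is a cross-ratio of distinct numbers, and $\rho\notin\{0,1/2,1\}$ by Lemma \ref{lem-points} $(i)$. So all four differences vanish. The four sums are equal, and hence so are the eight polynomials.
\end{proof}

For each $F\in\mathscr{F}$ fix a vertex $v_0$. For each $\pi$, the integer system \eqref{eq-pattern} with $P_{v_0}=0$ has full column rank, so it has a nonzero maximal minor. Put
$$\Lambda=\prod_{i<j}(\alpha_i-\alpha_j)^2,$$
and let $D$ be a positive common multiple of $\Lambda$ and of these minors. If $q\equiv1\pmod D$, then all these systems have only the zero solution over $\Z_q$, and Lagrange interpolation at the $\alpha_i$ is valid over $\Z_q$.

\subsection{Words and their profiles}

We use the following estimate twice.

\begin{fact}\label{fact-ball}
At most $6^m$ vectors $y\in\Z^m$ satisfy $\|y\|^2\le m$.
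\end{fact}

Indeed, such a vector has $\sum_i|y_i|\le m$, and $\sum_{y\in\Z^m}2^{m-\sum_i|y_i|}=6^m$.

Let $T$ be an integer constant, to be chosen after Lemma \ref{lem-profiles}, and put $L=2\Lambda T^2$. For large $n$ we choose integers $d$ and $q$ such that, with $N=q^{r!\,d}$,
\begin{equation}\label{eq-parameters}
Ld\le q\le2Ld,\qquad q\equiv1\pmod D,\qquad rN\le n,\qquad N=\Omega(n).
\end{equation}
To do so, let $d$ be the least positive integer with $r(2Ld)^{r!\,d}\ge n$, and put $x=(n/r)^{1/(r!\,d)}$. Then $d\to\infty$, and
$$2Ld\ge x>(2L(d-1))^{1-1/d}=(2-o(1))Ld.$$
Take $q\equiv1\pmod D$ with $x-D<q\le x$. We get $1\ge rN/n\ge(1-D/x)^{r!\,d}=\Omega(1)$, as required.

The parts $V_1,\ldots,V_r$ are disjoint copies of $(\Z_q^d)^{S_r}$, each of size $N$. The remaining $n-rN$ vertices will be isolated. A {\it word} with {\it label} $w\in\{0,\ldots,T-1\}^d$ is a sequence $f=(f_\pi)_{\pi\in S_r}$ of polynomials with coefficients in $\Z_q^d$, each of the form
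$$f_\pi(z)=wz^k+\text{terms of lower degree}.$$
Its vertex $f[i]\in V_i$ has the components
$$f[i]_\pi=f_\pi(\alpha_{\pi(i)}),\qquad\pi\in S_r.$$
Since $r>k$, these vertices determine $f$, and we identify $f$ with the $r$-set $\{f[1],\ldots,f[r]\}$. Each label has $N^k$ words, and any $k$ vertices from different parts lie in exactly one of them.

Let $b=\lceil q^{1/5}\rceil$. Represent the elements of $\Z_q$ by $0,\ldots,q-1$, and write them with five digits in base $b$. For a vector $v$ over $\Z_q$, let $\widehat v$ be the integer vector, five times as long, formed by the digits of its entries. By Fact \ref{fact-ball} and greedy colouring, there is a colouring $\chi$ of $(\Z_q^d)^{S_r}$ with at most $6^{5r!\,d}$ colours such that
\begin{equation}\label{eq-chi}
\chi(u)=\chi(v)\ \text{ and }\ \|\widehat u-\widehat v\|^2\le d\quad\text{imply}\quad u=v.
\end{equation}

Given a word $f$ and a permutation $\pi$, write
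\begin{equation}\label{eq-xy}
\beta_i=\alpha_{\pi(i)},\qquad x_i=\widehat{f[i]_\pi}\in\Z^{5d},\qquad y_i=x_i-P(\beta_i),
\end{equation}
where $P$ is the polynomial of degree less than $k$, with coefficients in $\mathbb{Q}^{5d}$, that satisfies $P(\beta_a)=x_a$ for $1\le a\le k$. Explicitly,
\begin{equation}\label{eq-carry}
y_i=x_i-\sum_{a=1}^k\lambda_{ia}x_a,
\end{equation}
where the Lagrange coefficients $\lambda_{ia}$ do not depend on $f$, and $\Lambda\lambda_{ia}\in\Z$. The {\it profile} of $f$ consists of the colours $\chi(f[i])$ and, for every $\pi$, of the vectors $y_i$ and the numbers $\ip{x_i}{x_j}$, where $i,j\in[r]$.

\begin{lemma}\label{lem-profiles}
There is an integer $\Gamma\ge2$, independent of $T$, such that for each fixed $T$ and all large $n$, the words with any given label have at most $\Gamma^d$ profiles.
\end{lemma}

\begin{proof}
The colours take at most $6^{5r\cdot r!\,d}$ values. There are at most $r!\,r^2$ inner products, each an integer between $0$ and $5db^2$. Together they take polynomially many values in $d$, hence at most $2^d$ for large $d$.

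It remains to count the vectors $y_i$. Fix the label $w$, and fix $\pi$, $i$ and a coordinate $c\in[d]$. Let $u_0,\ldots,u_4$ be the five entries of $\Lambda y_i$ that correspond to $c$. They are integers with $|u_l|\le c_0b$, where $c_0$ depends only on $k$ and the $\alpha_i$. Interpolation reproduces the terms of $f_\pi$ of degree less than $k$, so \eqref{eq-carry} gives
$$\sum_{l=0}^4u_lb^l\equiv\Big(\Lambda\beta_i^k-\sum_{a=1}^k\Lambda\lambda_{ia}\beta_a^k\Big)w_c\pmod q.$$
The left side has absolute value at most $5c_0b^5\le160c_0q$, so it takes at most $320c_0+1$ values. Given its value, $u_0$ is determined modulo $b$, which leaves at most $2c_0+1$ choices. The same then holds for $u_1,\ldots,u_4$ in turn. Thus the number of choices for $(u_0,\ldots,u_4)$ is bounded in terms of $c_0$. There are $r\cdot r!\,d$ triples $(\pi,i,c)$, and the lemma follows.
\end{proof}

We now set $T=6\Gamma$ and $Q=\Gamma^d$.

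Let $\mu$ be the expectation of $\ip{\widehat u}{\widehat v}$ for independent uniform $u,v\in\Z_q^d$. Call a word {\it typical} if, in the notation of \eqref{eq-xy},
\begin{equation}\label{eq-typical}
|\ip{x_i}{x_j}-\mu|\le d^{0.95}\quad\text{for all $\pi$ and all $i\ne j$.}
\end{equation}
For a uniformly random word with a given label, $f[i]_\pi$ and $f[j]_\pi$ are independent and uniform, because $k\ge2$. So $\ip{x_i}{x_j}$ is a sum of $d$ independent terms in $[0,5b^2]$. It has mean $\mu$ and variance at most $25db^4=O(d^{1.8})$. By Chebyshev's inequality, all but an $O(d^{-0.1})$ fraction of the words with each label are typical.

\subsection{Selecting the edges}

By Fact \ref{fact-ball}, a greedy choice gives $(T/6)^d=Q$ labels, any two of which satisfy
\begin{equation}\label{eq-code}
d<\|w-w'\|^2\le T^2d.
\end{equation}
Let $W$ consist of $\lfloor\gamma Q\rfloor$ of them, where $0<\gamma<1$ is a small constant. For each $w\in W$, give the profiles of the words with label $w$ different numbers from $[Q]$. Pick one element of $[Q]$ uniformly at random, independently for different $w$, and {\it select} the typical words with label $w$ whose profile has that number. For large $n$, the expected number of selected words is at least $\gamma N^k/2$.

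\begin{lemma}\label{lem-copies}
For each $F\in\mathscr{F}$, the expected number of copies of $F$ formed by selected words is at most $c_F\gamma^2N^k$, where $c_F$ depends only on $F$.
\end{lemma}

\begin{proof}
Fix labels $(w_v)_{v\in V(F)}$ and a word $f_{v_0}$ with label $w_{v_0}$. At most one sequence of words $(f_v)$ with these labels extends $f_{v_0}$ and has the common vertices prescribed by $F$. Indeed, for every $\pi$ and every coordinate, the difference of two such sequences is a solution of \eqref{eq-pattern} over $\Z_q$ with $P_{v_0}=0$, so it vanishes. If all the $w_v$ are equal, the unique sequence is constant, and is not a copy.

Hence every copy uses $m\ge2$ different labels. For given $m$, there are at most $m^{|V(F)|}(\gamma Q)^m$ ways to choose the labels, and $N^k$ ways to choose $f_{v_0}$. The resulting words are all selected with probability at most $Q^{-m}$. Summing over $2\le m\le|V(F)|$ proves the lemma.
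\end{proof}

Choose $\gamma$ with $\gamma\sum_{F\in\mathscr{F}}c_F\le1/4$, and delete one word from every copy. For some outcome, at least $\gamma N^k/4$ words remain, and they contain no copy of a member of $\mathscr{F}$.

Finally, divide $\{0,\ldots,q-1\}$ into $O(1)$ intervals of diameter at most $d/(7k)$. This is possible because $q\le2Ld$. The {\it signature} of a word $f$ records, for all $i,j\in[r]$ and $\sigma\in S_r$, the interval that contains
$$\ip{f[i]_{\id}}{f[j]_\sigma}\in\Z_q.$$
There are $O(1)$ signatures. Let $\ma{H}$ consist of the remaining words with the most frequent signature. Then $|\ma{H}|=\Omega(N^k)=\Omega(n^k)$. By the definition of $\mathscr{F}$, two edges of $\ma{H}$ share at most $k-1$ vertices, and $(c)$ holds.

\subsection{Bounding the number of bridges}

Suppose that $(a)$ or $(b)$ fails for distinct $f,g\in\ma{H}$, with labels $w$ and $w'$. The two ends of a bridge lie in different parts. So there is a pairing $M$ such that $\{f[i],g[j]\}$ is a bridge for every $(i,j)\in M$, and one of the following holds.
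\begin{itemize}
\item[(I)] $|M|=m_k$.
\item[(II)] $k=2$, $|M|=3$, and $f[h]=g[h]$ for an index $h$ that does not occur in $M$.
\end{itemize}
The next two lemmas show that this is impossible.

\begin{lemma}\label{lem-label}
We have $w=w'$.
\end{lemma}

\begin{proof}
Choose $\sigma\in S_r$ with $\sigma(j)=i$ for all $(i,j)\in M$, and in case (II) also with $\sigma(h)=h$. Put $\delta=f_\sigma-g_\sigma$. For $(i,j)\in M$ we have $\delta(\alpha_i)=f[j]_\sigma-g[j]_\sigma$. The vertices $f[i]$ and $g[j]$ lie in an edge of $\ma{H}$, which has the same signature as $f$. Therefore
\begin{equation}\label{eq-small}
\big|\ip{f_{\id}(\alpha_i)}{\delta(\alpha_i)}\big|_q=\big|\ip{f[i]_{\id}}{f[j]_\sigma}-\ip{f[i]_{\id}}{g[j]_\sigma}\big|_q\le\frac{d}{7k}.
\end{equation}

In case (I), let $I$ consist of $2k+1$ first entries of $M$. The polynomial $\psi(z)=\ip{f_{\id}(z)}{\delta(z)}$ has degree at most $2k$, and its coefficient of $z^{2k}$ is $\ip{w}{w-w'}$. Interpolation over $\Z_q$ gives
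$$\ip{w}{w-w'}=\sum_{i\in I}\frac{\psi(\alpha_i)}{\prod_{l\in I\setminus\{i\}}(\alpha_i-\alpha_l)}.$$

In case (II), let $I$ consist of the three first entries of $M$, and put
$$\psi(z)=\ip{f_{\id}(z)-f_{\id}(\alpha_h)}{\delta(z)}.$$
Both factors vanish at $\alpha_h$. So $\psi(z)/(z-\alpha_h)^2$ is a polynomial of degree at most two, whose coefficient of $z^2$ is $\ip{w}{w-w'}$. Hence
$$\ip{w}{w-w'}=\sum_{i\in I}\frac{\psi(\alpha_i)}{(\alpha_i-\alpha_h)^2\prod_{l\in I\setminus\{i\}}(\alpha_i-\alpha_l)}.$$
For $(i,j)\in M$ we have
$$\ip{f_{\id}(\alpha_h)}{\delta(\alpha_i)}=\ip{f[h]_{\id}}{f[j]_\sigma}-\ip{g[h]_{\id}}{g[j]_\sigma}.$$
Since $f$ and $g$ have the same signature, this and \eqref{eq-small} give $|\psi(\alpha_i)|_q\le2d/(7k)$.

In both cases every denominator divides $\Lambda$, and so
$$\big|\Lambda\ip{w}{w-w'}\big|_q\le(2k+2)\frac{\Lambda d}{7k}\le\frac{3\Lambda d}{7}.$$
Interchanging $f$ and $g$, and reversing the pairs of $M$, gives the same bound for $\Lambda\ip{w'}{w'-w}$. Adding the two, we get $\big|\Lambda\|w-w'\|^2\big|_q<\Lambda d$. If $w\ne w'$, however, then \eqref{eq-code} and \eqref{eq-parameters} give
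$$\Lambda d<\Lambda\|w-w'\|^2\le\Lambda T^2d\le q/2,$$
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem-equal}
We have $f=g$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-label} and the selection rule, $f$ and $g$ have the same profile. Fix $\pi$. Let $x_i,y_i,P$ be as in \eqref{eq-xy}, and let $x_i',y_i',P'$ be the corresponding objects for $g$. Since $y_j=y'_j$, we have $P(\beta_j)-P'(\beta_j)=x_j-x_j'$. By \eqref{eq-carry} and the equality of all the inner products in the two profiles, we also have $\ip{y_i}{x_j}=\ip{y_i'}{x_j'}=\ip{y_i}{x_j'}$. Thus the real polynomial
$$\theta(z,z')=\ip{P(z)}{P(z')-P'(z')},$$
which has degree less than $k$ in each variable, satisfies
\begin{equation}\label{eq-theta}
\theta(\beta_i,\beta_j)=\ip{x_i-y_i}{x_j-x_j'}=\ip{x_i}{x_j}-\ip{x_i}{x_j'}\quad\text{for all }i,j\in[r].
\end{equation}
If $(i,j)\in M$, then $f[i]$ and $g[j]$ lie in a typical word, and $f$ is typical too. By \eqref{eq-typical},
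\begin{equation}\label{eq-theta-small}
|\theta(\beta_i,\beta_j)|\le2d^{0.95}\quad\text{for all }(i,j)\in M.
\end{equation}

We claim that all coefficients of $\theta$ are $O(d^{0.95})$. In case (I), apply Lemma \ref{lem-points} $(ii)$ to the pairing $\{(\pi(i),\pi(j)):(i,j)\in M\}$. It shows that the linear map from the coefficients of $\theta$ to the values in \eqref{eq-theta-small} is injective. This map belongs to a finite list that does not depend on $n$, and the claim follows. In case (II) we have $x_h=x_h'$, and $\ip{x_h}{x_j}=\ip{x'_h}{x'_j}$ for all $j$. So \eqref{eq-theta} vanishes whenever $i=h$ or $j=h$. Since $k=2$, it follows that $\theta=c(z-\beta_h)(z'-\beta_h)$ for a real number $c$, and any one pair of $M$ gives $c=O(d^{0.95})$.

Since $\|x_i\|=\|x_i'\|$, equation \eqref{eq-theta} and the claim yield
$$\|x_i-x_i'\|^2=2\theta(\beta_i,\beta_i)=O(d^{0.95})\quad\text{for all }i\in[r].$$
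Summing over $\pi$, we obtain $\|\widehat{f[i]}-\widehat{g[i]}\|^2\le d$ for large $n$. As $\chi(f[i])=\chi(g[i])$, it follows from \eqref{eq-chi} that $f[i]=g[i]$ for every $i$.
\end{proof}

Lemma \ref{lem-equal} contradicts the choice of $f$ and $g$. Hence $(a)$ and $(b)$ hold, and Theorem \ref{thm-main} is proved. \qed

{\small
\begin{thebibliography}{99}

\bibitem{AMS} N. Alon, A. Moitra and B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. {\it J. Eur. Math. Soc.}, 15:1575--1596, 2013.

\bibitem{Behrend} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. {\it Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.

\bibitem{BGW} M. Ben-Or, S. Goldwasser and A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. In {\it Proc. 20th STOC}, pages 1--10, 1988.

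\bibitem{BES} W. G. Brown, P. Erd\H{o}s and V. T. S\'os. Some extremal problems on $r$-graphs. In {\it New Directions in the Theory of Graphs}, pages 53--63. Academic Press, 1973.

\bibitem{EFR} P. Erd\H{o}s, P. Frankl and V. R\"odl. The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent. {\it Graphs Combin.}, 2:113--121, 1986.

\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky. Monotonicity testing over general poset domains. In {\it Proc. 34th STOC}, pages 474--483, 2002.

\bibitem{FF} P. Frankl and Z. F\"uredi. Colored packing of sets. {\it Ann. Discrete Math.}, 34:165--177, 1987.

\bibitem{Furedi} Z. F\"uredi. 2-cancellative hypergraphs and codes. {\it Combin. Probab. Comput.}, 21:159--177, 2012.

\bibitem{FR} Z. F\"uredi and M. Ruszink\'o. Uniform hypergraphs containing no grids. {\it Adv. Math.}, 240:302--324, 2013.

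\bibitem{GS} L. Gishboliner and A. Shapira. Constructing dense grid-free linear 3-graphs. {\it Proc. Amer. Math. Soc.}, 150:69--74, 2022.

\bibitem{KS} W. Kautz and R. Singleton. Nonrandom binary superimposed codes. {\it IEEE Trans. Inform. Theory}, 10:363--377, 1964.

\bibitem{KSW} X. Kong, C. Shangguan and X. Wang. A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem. arXiv:2611.05261, 2026.

\bibitem{LS} N. Linial and A. Shraibman. Larger corner-free sets from better NOF exactly-$N$ protocols. {\it Discrete Anal.}, 2021.

\bibitem{LSZ-uf} M. Liu, C. Shangguan and C. Zhang. Sharp asymptotic bounds for uniform union-free hypergraphs. arXiv:2605.11949, 2026.

\bibitem{LSZ-canc} M. Liu, C. Shangguan and C. Zhang. Extremal problems for cancellative and locally thin hypergraphs. arXiv:2609.08858, 2026.

\bibitem{Pohoata} C. Pohoata. Grid-free linear hypergraphs via Cayley--Bacharach. arXiv:2602.14716, 2026.

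\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. In {\it Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 939--945, 1978.

\bibitem{Shamir} A. Shamir. How to share a secret. {\it Commun. ACM}, 22:612--613, 1979.

\bibitem{ST} C. Shangguan and I. Tamo. New Tur\'an exponents for two extremal hypergraph problems. {\it SIAM J. Discrete Math.}, 34:2338--2345, 2020. arXiv:2004.03099.

\end{thebibliography}
}

\end{document}
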